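\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rr}{r^{\circ}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}
\title{Runs in finite words and over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By \cite{beyond}, a binary word of length $n$ has fewer than $\frac{22}{23}n$ runs. We prove that, for each fixed alphabet, the asymptotic density of runs is a valid bound for every length. With the asymptotic result of \cite{holub}, this shows that every binary word of length $n$ has fewer than $\frac{183}{193}n<0.9482n$ runs. We then show that a word of length $n$ over an arbitrary alphabet has fewer than $\frac{42}{43}n<0.977n$ runs.
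\end{abstract}
\maketitle

\section{Introduction}
Kolpakov and Kucherov \cite{KK} showed that the number of runs in a word is linear in its length $n$, and the Runs Theorem \cite{runstheorem} says that it is less than $n$. For binary words, Fischer, Holub, I and Lewenstein \cite{beyond} lowered the bound to $\frac{22}{23}n$. Holub \cite{holub} then proved that the asymptotic density of runs in binary words is less than $\frac{183}{193}$. He left open whether some finite binary word exceeds this ratio, and what happens over larger alphabets. There, to our knowledge, no constant below $1$ has been known (see also \cite{czarkowski}).

We prove two bounds. Theorem~\ref{thm:finite} says that over a fixed alphabet with asymptotic density $c$, a word of length $n\ge 3$ has at most $c(n-2)+\frac12$ runs. The coefficient $c$ is optimal by its definition, and Holub's first question has a negative answer. Giraud \cite{giraud} had argued that the asymptotic density is never reached. For a fixed alphabet he glued two words along their longest overlap, but the count of runs in that step is incorrect \cite[Section~2.2]{holub}. We also glue words, but we compare three different junctions. Theorem~\ref{thm:general} gives the bound $\frac{22}{23}n$ of \cite{beyond} a counterpart for all alphabets, namely $\frac{42}{43}n$. It is obtained by cutting a word into binary factors and adapting the Lyndon root technique of \cite{runstheorem} to the runs that cross the cuts.

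No new computation is needed. The two computer-assisted results that we use are Lemmas~\ref{lem:suffix} and~\ref{lem:holub}.

\section{Runs, blocks and Lyndon roots}
An integer $p\ge1$ is \emph{a period} of a word if any two of its letters at distance $p$ are equal, and \emph{the period} is the least one. A \emph{square of period $p$} is a word of length $2p$ having $p$ as a period. A \emph{run} of $w$ is an interval $[i..j]$ such that the period $p$ of $w[i..j]$ satisfies $j-i+1\ge 2p$, and no larger interval has period $p$.

The Periodicity Lemma \cite{FW} says that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Hence a factor of length at least $2q$ with period $q$ extends to a unique run with the same least period, and this period divides $q$. A run is determined by its period $p$ and any $p$ consecutive positions in it.

Let $r(w)$ be the number of runs of $w$, and let $\rho(n,\sigma)$ be its maximum over words of length $n$ on $\sigma\ge2$ letters. Put
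\[c_\sigma=\limsup_{n\to\infty}\rho(n,\sigma)/n .\]
The powers of $0011$ and the Runs Theorem show that $\frac12\le c_\sigma\le 1$.

A \emph{block} is a maximal interval filled with one letter. It is \emph{interior} if it is neither the first nor the last block. Put $\chi(1)=0$, $\chi(k)=1$ for $k\ge2$, and $\ex(k)=\max(k-2,0)$. Thus a block of length $k$ accounts for $\chi(k)$ runs, and $k=1+\chi(k)+\ex(k)$. Our words will share their end blocks with their neighbours, so we count these blocks with weight one half. If $u$ has at least two blocks, the first of length $k$ and the last of length $l$, we define
\[
\sz u=|u|-\frac{k+l}2,\qquad \rr(u)=r(u)-\frac{\chi(k)+\chi(l)}2,\qquad x(u)=\frac{\ex(k)+\ex(l)}2 .
\]

A \emph{Lyndon word} is a word that is lexicographically smaller than all its nonempty proper suffixes. It has no border, and the least conjugate of a primitive word is a Lyndon word. A \emph{Lyndon root} of a run with period $p$ is a factor of the run of length $p$ that is a Lyndon word. We need three known results.

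\begin{lemma}[{\cite[Section~3]{runstheorem}}]\label{lem:lyndon}
Fix a linear order on the letters of $w$. For a run $[i..j]$ with period $p$, use this order if $j=|w|$. Otherwise use either this order or its reverse, whichever makes $w[j+1]$ smaller than $w[j+1-p]$. Then the run has a Lyndon root that starts at a position greater than $i$, and such positions are distinct for distinct runs.
\end{lemma}

\begin{lemma}[{\cite[Sections~3 and~5]{beyond}}]\label{lem:suffix}
The runs of a binary word $u$ with $|u|\ge13$ can be mapped injectively to its positions so that position $1$ and at least three of the last twelve positions are unused. Position $2$ is unused as well if $u$ starts with three equal letters.
\end{lemma}

The last sentence is immediate from the map used in \cite{beyond}, which sends a block to its last position and sends no other run to the inner positions of a block.

\begin{lemma}[{\cite[Section~3]{holub}}]\label{lem:holub}
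$c_2<\frac{183}{193}$.
\end{lemma}

\section{Gluing two words}
When two words are joined, a run at the end of the first may merge with a run at the beginning of the second. The number of such merges is not bounded by a constant. We show that a merge at one junction is paid for by new runs at slightly different junctions.

\begin{lemma}\label{lem:glue}
Let $b$ be a letter and $k\ge2$. Let $U=U_0b^k$ and $V=b^kV_0$, where $U_0$ ends and $V_0$ starts with a letter other than $b$. Put $W_m=U_0b^mV_0$. Then there is $m\in\{k,k+1,k+2\}$ such that
\[r(W_m)\ge r(U)+r(V)-1+(m-k).\]
If $U=V$, then this holds with the right side increased by one.
\end{lemma}

The proof takes the rest of this section. Throughout, $m$ and $m'$ belong to $\{k,k+1,k+2\}$, so that $k\le m\le 2k$. We view $U$ as a prefix and $V$ as a suffix of $W_m$. A run of $W_m$ that contains the central block $b^m$ and both adjacent letters has period greater than $m$.

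An \emph{overlap} is a word $z=b^kYb^k$, with $Y$ nonempty, that is a suffix of $U$ and a prefix of $V$. Let $N$ be the number of overlaps. For each overlap, $W_m$ contains the factor $b^kYb^mYb^k$ around its central block. This factor has period $q=|Y|+m$ and length at least $2q$. It therefore extends to a run $R(z,m)$ whose period divides $q$.

Call the pair $(z,m)$ \emph{imprimitive} if the period of $R(z,m)$ is less than $q$. A pair that is not imprimitive is \emph{left-blocked} if $U$ ends with a square of period $q$, and \emph{right-blocked} if $V$ starts with such a square. For a given $m$, let $\alpha_m$, $\beta_m$ and $\gamma_m$ be the numbers of imprimitive, left-blocked and right-blocked pairs, and put
\[\theta_m=N-\alpha_m-\beta_m-\gamma_m .\]

\begin{claim}\label{cl:count}
$r(W_m)\ge r(U)+r(V)-1+\theta_m$.
\end{claim}
\begin{proof}
Distinct runs of $U$ extend to distinct runs of $W_m$, and so do distinct runs of $V$. The central block arises from both words.

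Let $R$ be another run arising from both, with period $p\ge2$. It contains the central block and both adjacent letters, so $p>m$. Its parts in $U$ and in $V$ are a suffix of $U$ and a prefix of $V$, each of length at least $2p$. Let $Y$ be the prefix of $V_0$ of length $p-m$. Since $p-m+2k\le2p$, periodicity shows that $z=b^kYb^k$ is an overlap. Thus $R=R(z,m)$, and $(z,m)$ is blocked on both sides.

If a pair $(z,m)$ is neither imprimitive nor blocked, then $R(z,m)$ arises from neither word. For a fixed $m$, these runs have distinct periods. Finally, $\theta_m$ is the number of such pairs minus the number of pairs blocked on both sides.
\end{proof}

The suffix of $U$ of length $k+1$ has neither period $1$ nor period $2$, because $k\ge2$. If a word of length $L$ has periods $q<q'$, then its suffix of length $L-q$ has period $q'-q$. Together, these remarks give:
\begin{equation}\label{eq:close}
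\parbox{0.8\textwidth}{if a suffix of $U$ of length $L$ has periods $q$ and $q'$ with $q<q'\le q+2$, then $L\le q+k$.}
\end{equation}

\begin{claim}\label{cl:once}
For a given overlap $z$, the pair $(z,m)$ is imprimitive for at most one $m$, left-blocked for at most one $m$, and right-blocked for at most one $m$.
\end{claim}
\begin{proof}
Let $z=b^kYb^k$ and $m<m'$, and put $q=|Y|+m$, $q'=|Y|+m'$. If both pairs are imprimitive, then $z$ has two periods, each at most $|z|/2$, that divide $q$ and $q'$ respectively. Their greatest common divisor is a period of $z$ and divides $q'-q\le2$. This is impossible, since $z$ is a suffix of $U$ longer than $k$.

If both pairs are left-blocked, then \eqref{eq:close} with $L=2q$ gives $q\le k$, which is false. The right side is symmetric.
\end{proof}

\begin{claim}\label{cl:pred}
Let $(z,m)$ be imprimitive, with $z=b^kYb^k$. Write $|Y|+m=jp$, where $p$ is the period of $R(z,m)$. Then the prefix $z^-$ of $z$ of length $|z|-p$ is an overlap. If $j=2$, then $(z^-,m)$ is blocked on both sides. If $j\ge3$, then $(z^-,m')$ is not left-blocked for any $m'$.
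\end{claim}
\begin{proof}
Since $p>m$ and $j\ge2$, we have $|Y|>p$. The word $z$ has period $p$, so $z^-$ is a border of $z$ longer than $2k$. Hence it is an overlap, and $R(z^-,m)=R(z,m)$.

If $j=2$, then $(z^-,m)$ is not imprimitive, and $z$ starts and ends with a square of period $p$. So the pair is blocked on both sides.

If $j\ge3$, then $(z^-,m)$ is imprimitive, hence not blocked. Suppose that $(z^-,m')$ is left-blocked for some $m'\ne m$. Put $q=(j-1)p$ and $q'=q+m'-m$. The suffix of $U$ of length $\min(|z|,2q')$ has periods $q$ and $q'$. But $|z|=q+p-m+2k>q+k$ and $2q'>q'+k$, contrary to \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We need $m$ with $\theta_m\ge m-k$, or with $\theta_m\ge m-k+1$ if $U=V$. If $N=0$, then $U\ne V$ and $m=k$ will do. Let $N\ge1$. By Claim~\ref{cl:pred}, the shortest overlap belongs to no imprimitive pair. Claim~\ref{cl:once} then gives
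\[\sum_m\alpha_m\le N-1,\qquad \sum_m\beta_m\le N,\qquad \sum_m\gamma_m\le N .\]
So $\theta_k+\theta_{k+1}+\theta_{k+2}\ge1$. This excludes that $\theta_k\le-1$, $\theta_{k+1}\le0$ and $\theta_{k+2}\le1$ all hold, which proves the first assertion.

Let $U=V$. Then $U=b^kYb^k$ is itself an overlap. It is never blocked, since $2(|Y|+m)>|U|$. All three sums are now at most $N-1$, and so $\sum_m\theta_m\ge3$. The assertion can fail only if
\[(\theta_k,\theta_{k+1},\theta_{k+2})=(0,1,2),\]
and then all three sums equal $N-1$.

In that case every overlap other than $U$ is left-blocked for some $m$, so $j=2$ always holds in Claim~\ref{cl:pred}. For a fixed $m$, the map $z\mapsto z^-$ is then injective, since $p=|z^-|-2k+m$. It follows that $\alpha_m\le\beta_m$ and $\alpha_m\le\gamma_m$. As the sums are equal, $\alpha_m=\beta_m=\gamma_m$ for each $m$. Then $\theta_m\equiv N\pmod 3$ for each $m$, a contradiction.
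\end{proof}

\begin{example}
Let $U=V=11011011$, which has four runs. The overlaps are $11011$ and $U$. For $m=2$, the first is blocked on both sides and the second is imprimitive. For $m=3$ and $m=4$, both give new runs. Thus $(\theta_2,\theta_3,\theta_4)=(-1,2,2)$. The word $W_3=110110111011011$ has nine runs, including the new ones with periods $4$ and $7$.
\end{example}

\section{Upper bound for finite words}
Fix an alphabet of size $\sigma\ge2$ and write $c=c_\sigma$. For a word $u$ with at least two blocks, put
\[\Delta(u)=c\sz u-\rr(u).\]

\begin{lemma}\label{lem:delta}
We have $\Delta(u)\ge\frac12$. If $u$ starts and ends with the same letter and both its end blocks have length at most two, then $\Delta(u)\ge1$.
\end{lemma}
\begin{proof}
Doubling an end block of length one increases $\sz u$ by $\frac12$ and $\rr(u)$ by at least $\frac12$. Since $c\le1$, it does not increase $\Delta(u)$. We may therefore assume that both end blocks have length at least two.

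In Lemma~\ref{lem:glue} we have $\sz{W_m}=\sz U+\sz V+m-k$. For the value of $m$ given by that lemma, $\rr(W_m)\ge\rr(U)+\rr(V)+m-k$, with one more if $U=V$. Using $c\le1$ again, we get
\begin{equation}\label{eq:sub}
\Delta(W_m)\le\Delta(U)+\Delta(V),\qquad\text{and}\qquad \Delta(W_m)\le2\Delta(U)-1\ \text{ if }U=V.
\end{equation}

Let $U$ have at least two blocks, with first and last block both equal to $b^k$, $k\ge2$. We show that $\Delta(U)\ge1$, which includes the second assertion. Suppose that $\Delta(U)=1-\varepsilon$ with $\varepsilon>0$. Put $U^{(0)}=U$, and obtain $U^{(i+1)}$ by gluing $U^{(i)}$ to itself. The end blocks stay the same, the lengths tend to infinity, and $|U^{(i)}|\le2^i|U|$. By \eqref{eq:sub}, $\Delta(U^{(i)})\le1-2^i\varepsilon$. Hence
\[r(U^{(i)})\ge c|U^{(i)}|-ck-1+2^i\varepsilon .\]
This gives $c\ge c+\varepsilon/|U|$, a contradiction.

For a general $u$, glue $u$ to its reversal. The resulting word $W$ has equal end blocks, so $1\le\Delta(W)\le2\Delta(u)$.
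\end{proof}

\begin{theorem}\label{thm:finite}
For all $\sigma\ge2$ and $n\ge3$,
\[\rho(n,\sigma)\le c_\sigma(n-2)+\tfrac12 .\]
In particular, every binary word of length $n\ge1$ has fewer than $\frac{183}{193}n$ runs.
\end{theorem}
\begin{proof}
A word with one block has at most one run, and $c\ge\frac12$. Let $u$ have length $n$ and at least two blocks, with end blocks of lengths $k$ and $l$. Since $ck-\chi(k)\ge2c-1$ for every $k\ge1$, Lemma~\ref{lem:delta} gives
\[r(u)=cn-\Delta(u)-\frac{ck-\chi(k)}2-\frac{cl-\chi(l)}2\le cn-\frac12-(2c-1).\]
The last assertion follows from Lemma~\ref{lem:holub} for $n\ge3$, and it is clear for $n\le2$.
\end{proof}

\section{Upper bound for arbitrary alphabets}
Let $w$ be a word of length $n$ with at least two blocks, over any alphabet. A \emph{segment} of $w$ is a maximal interval containing exactly two distinct letters. The set of these two letters is its \emph{type}. Let $u_1,\dots,u_m$ be the segments from left to right.

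Consecutive segments have different types and share exactly one block. The shared blocks are called \emph{switches}. They are exactly the interior blocks whose two adjacent letters differ. A segment is \emph{odd} if it starts and ends with the same letter, and \emph{even} otherwise. If an even segment has two neighbouring segments, then their types differ, because its first letter belongs to the type of the left neighbour but not to that of the right one.

A run is \emph{mixed} if it contains at least three distinct letters. Let $M$ be the number of mixed runs. Every other run with period at least two is a run of exactly one segment, and conversely. Put
\[H(u)=\sz u-\rr(u)=|u|-r(u)-1-x(u).\]
If the end blocks of $w$ have lengths $k$ and $l$, then
\begin{equation}\label{eq:split}
n=\sum_i\sz{u_i}+\frac{k+l}2,\qquad r(w)=\sum_i\rr(u_i)+M+\frac{\chi(k)+\chi(l)}2 .
\end{equation}

\subsection{Counting by blocks}
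Fix an order on the letters. Call an interior block \emph{extremal} if its letter is smaller than both adjacent letters or greater than both. A Lyndon root of length at least two starts with its least letter and ends with a greater one. Therefore Lemma~\ref{lem:lyndon} sends each run with period at least two to the first position of an extremal block. Adding the runs with period one, we obtain
\begin{equation}\label{eq:blocks}
n-r(w)\ge\sum_{\text{blocks }B}\ex(|B|)+\#\{\text{blocks that receive no such run}\}.
\end{equation}
The two end blocks are always counted in the last term.

\begin{lemma}\label{lem:A}
$n-r(w)\ge\sum_i\bigl(x(u_i)+\frac13\bigr)$.
\end{lemma}
\begin{proof}
Choose the order on the letters uniformly at random. Each of the $m-1$ switches fails to be extremal with probability $\frac13$. The expected value of the last term of \eqref{eq:blocks} is thus at least $2+(m-1)/3$. The first term is at least $\sum_ix(u_i)$.
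\end{proof}

This lemma makes precise the remark in \cite[Section~4]{holub} that more letters provide more orders, and should therefore leave more positions unused.

\begin{lemma}\label{lem:H}
Let $u$ be a binary word with at least two blocks.
\begin{enumerate}[\upshape(a)]
\item $H(u)\ge1+x(u)$.
\item If $u$ has at least three blocks, then $H(u)\ge2+x(u)$.
\item If moreover $|u|\ge14$, then $H(u)\ge3$, and $H(u)\ge\frac72$ when $x(u)=\frac12$.
\item $\sz u\le\frac{193}{10}\bigl(H(u)-\delta\bigr)$, where $\delta=1$ if $u$ is odd and $x(u)=0$, and $\delta=\frac12$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying \eqref{eq:blocks} to $u$ gives $|u|-r(u)\ge2+2x(u)$, which is (a).

For (b), let $b$ be the last letter of $u$ and $a$ the other letter, and take the order $b<a$. Suppose that the last block of $a$'s receives a run with period at least two. The Lyndon root starts with $a$, so the run uses the reverse order, and it is therefore followed by $a$. This is impossible, since the root reaches the last block. Hence $|u|-r(u)\ge3+2x(u)$.

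Part (c) follows from (b) if $x(u)\ge1$. If $x(u)=0$, then Lemma~\ref{lem:suffix} gives $|u|-r(u)\ge4$. If $x(u)=\frac12$, then we may assume, after a reversal, that the first block has length three. The same lemma now gives $|u|-r(u)\ge5$.

For (d), Lemmas~\ref{lem:delta} and~\ref{lem:holub} give $H(u)=(1-c_2)\sz u+\Delta(u)\ge\frac{10}{193}\sz u+\delta$.
\end{proof}

\subsection{Counting mixed runs}
Put $\omega(u)=\frac{12}7$ for an odd segment and $\omega(u)=\frac87$ for an even one.

\begin{lemma}\label{lem:mixed}
$M\le\sum_i\omega(u_i)$.
\end{lemma}

The proof takes Lyndon roots in the sequence of segments instead of the sequence of letters. This works for most runs, and we show that the others are unlikely under a random order.

Append a new letter $\#$ to $w$. For a position $t$ of $w$, let $\tau(t)$ be the set consisting of $w[t]$ and the first later letter different from $w[t]$. A \emph{piece} is a maximal interval on which $\tau$ is constant, and this constant is its type. Each segment of $w$, without its last block, is a piece of the same type. There is one more piece, the last block of $w$, whose type contains $\#$.

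Fix a linear order on the two-element sets of letters. The \emph{slope} of a piece is \emph{down} if the next piece has a smaller type, and \emph{up} otherwise. The \emph{label} of a piece consists of its type, its slope and its factor. We order labels first by type. Within one type, down labels are smaller than up labels. Among down labels the longer factor is greater, and among up labels the longer factor is smaller. Remaining ties are broken in any fixed way. Consequently:
\begin{equation}\label{eq:labels}
\parbox{0.8\textwidth}{of two pieces with the same type and different lengths, the shorter one has the smaller label if and only if its slope is down.}
\end{equation}

Let $R=[i..j]$ be a mixed run with period $p$. Let $\hat w$ be the two-sided infinite word with period $p$ that agrees with $w$ on $R$. Define $\hat\tau$, pieces, labels and switches of $\hat w$ in the same way as for $w$. Let $h$ be the position where the last block of $w[i..j]$ starts. Then $h>i+p$, and $\tau=\hat\tau$ on $[i..h-1]$.

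Let $s\ge2$ be the number of pieces of $\hat w$ that start in $[i+1..i+p]$, and let the first of them start at $t_0$. A piece of $w$ starts at $t_0$ too. Let $A_0,A_1,\dots$ and $\hat A_0,\hat A_1,\dots$ be the labels of the pieces of $w$ and of $\hat w$ from $t_0$ onwards. The second sequence has period $s$, and $\hat A_0\cdots\hat A_{s-1}$ is primitive, since labels determine the factors. The first sequence ends with a type containing $\#$. So there is a least $d$ with $A_d\ne\hat A_d$. Call $R$ \emph{falling} if $A_d<\hat A_d$, and \emph{rising} otherwise.

Choose $a\in[0..s-1]$ so that $\hat A_a\cdots\hat A_{a+s-1}$ is the least of its conjugates if $R$ is falling, and the greatest if $R$ is rising. Let $t\in[i+1..i+p]$ be the start of the piece of $\hat w$ with index $a$. Call $R$ \emph{regular} if $d\ge a+s$. The falling and the rising case are symmetric, so we prove the next two claims for falling runs.

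\begin{claim}\label{cl:regular}
The number of regular mixed runs is at most the number of pieces of $w$ that have two neighbours and whose type is smaller than both neighbouring types or greater than both.
\end{claim}
\begin{proof}
Assign to $R$ the piece of $w$ starting at $t$. Its type is the least type in $\hat w$. Its neighbours have the same types as in $\hat w$, because $\tau(t-1)=\hat\tau(t-1)$ and $a+1<d$. So its type is smaller than both, and it is not assigned to a rising run.

Write $S_y=A_yA_{y+1}\cdots$. Since $A_a\cdots A_{a+s-1}$ is a Lyndon word, $S_y>S_a$ for $a<y<a+s$. The first difference between $S_{a+s}$ and $S_a$ is $A_d<\hat A_d=A_{d-s}$, so $S_{a+s}<S_a$. Thus the next piece with a smaller suffix of labels starts at $t+p$. The assigned piece therefore determines $p$ and the interval $[t..t+p-1]\subseteq R$, and so it determines $R$.
\end{proof}

\begin{claim}\label{cl:irregular}
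Suppose that $R$ is not regular. Then $j=i+2p-1$, and a switch of $\hat w$ starts at $i+p$. The types
\[e=\hat\tau(i+p),\qquad f=\hat\tau(j),\qquad g=\tau(j)\]
are distinct. Moreover, either $e$ is the least type in $\hat w$ and $g<f$, or $e$ is the greatest type in $\hat w$ and $g>f$.
\end{claim}
\begin{proof}
Suppose first that $\tau=\hat\tau$ on $[t_0..t+p-1]$. Then $d\ge a+s-1$. The piece of $w$ with index $a+s-1$ has the same type as the corresponding piece of $\hat w$, and its factor has the factor of that piece as a prefix. The piece of $\hat w$ has slope down, since it is followed by the least type. By \eqref{eq:labels} and the order of slopes, $A_{a+s-1}\ge\hat A_{a+s-1}$. As $R$ is falling, equality holds, and $R$ is regular.

Hence $\tau$ and $\hat\tau$ differ somewhere in $[t_0..t+p-1]$. Both are constant on $[h..j]$, so $h\le t+p-1$ and $g\ne f$. A block of $\hat w$ starts at $t+p$, and therefore $t+p>j$. This forces $t=i+p$ and $j=i+2p-1$. So a piece of $\hat w$, and hence a switch, starts at $i+p$, and $e$ is the least type in $\hat w$. The letter $w[j]=w[i+p-1]$ belongs to $f$ and $g$ but not to $e$. Thus the three types are distinct.

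It remains to show that $g<f$. Consider the pieces of $w$ and $\hat w$ that contain $h-1$. They have a common type $f_0$, and all earlier labels agree. If $f_0=f$, then the piece of $w$ is the shorter one, and its slope is down exactly when $g<f$. If $f_0=g$, then the piece of $\hat w$ is the shorter one, and its slope is up exactly when $g<f$. In both cases \eqref{eq:labels} shows that $R$ is falling exactly when $g<f$.

Otherwise both pieces end at $h-1$. If their slopes differ, then $f_0$ lies between $g$ and $f$, and the labels compare as $g$ and $f$ do. If the slopes agree, then the labels agree, and the next labels have types $g$ and $f$. Again $R$ is falling exactly when $g<f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Choose the order on types uniformly at random. The piece of an odd segment is counted in Claim~\ref{cl:regular} with probability at most $1$. The piece of an even segment is counted with probability at most $\frac23$, since its two neighbours have different types. The last piece is not counted. So the expected number of regular runs is at most $\frac7{12}\sum_i\omega(u_i)$.

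Fix a mixed run $R$. The types $e$, $f$, $g$ of Claim~\ref{cl:irregular} do not depend on the order. If $R$ is irregular, then $f$ is the greatest or the least of the three. This has probability $\frac23$.

Suppose in addition that a switch of $\hat w$ ends at $i+p-1$. Let $f'$ be the set consisting of $w[j]$ and the letter preceding this switch. It is a type in $\hat w$ that differs from $e$ and $f$. An irregular falling run now requires
\[e<f,\qquad e<f',\qquad g<f .\]
This has probability $\frac16$ if $g=f'$, and $\frac5{24}$ otherwise. Including the rising case, $R$ is irregular with probability at most $\frac5{12}$.

Now apply the same argument to the reversal of $w$. There, $R$ can be irregular only if $j=i+2p-1$ and a switch of $\hat w$ ends at $i+p-1$. If $R$ can be irregular in both directions, then each of the two probabilities is at most $\frac5{12}$. Otherwise one is zero and the other is at most $\frac23$. Their sum is thus at most $\frac56$. Adding the bounds for the two directions, we obtain
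\[\Bigl(2-\frac56\Bigr)M\le2\cdot\frac7{12}\sum_i\omega(u_i). \qedhere\]
\end{proof}

\subsection{Combining the two counts}
Lemma~\ref{lem:A} is effective for segments with two blocks, and Lemma~\ref{lem:mixed} for long segments. We take a weighted average of the two.

\begin{theorem}\label{thm:general}
Every word of length $n\ge1$, over any alphabet, has fewer than $\frac{42}{43}n$ runs.
\end{theorem}
\begin{proof}
This is clear for words with one block, so let $w$ be as above. Since $k-\chi(k)\ge k/2$, formula \eqref{eq:split} and Lemma~\ref{lem:mixed} give
\[n-r(w)\ge\sum_i\bigl(H(u_i)-\omega(u_i)\bigr)+\frac{k+l}4 .\]
Adding $\frac35$ of this inequality to $\frac25$ of Lemma~\ref{lem:A}, we get
\[n-r(w)\ge\sum_iF(u_i)+\frac3{20}(k+l),\]
where
\[F(u)=\frac35\bigl(H(u)-\omega(u)\bigr)+\frac25\Bigl(x(u)+\frac13\Bigr).\]
As $\frac3{20}>\frac1{86}$, by \eqref{eq:split} it suffices to show that $F(u)\ge\sz u/43$ for each segment $u$. Write $H=H(u)$ and $x=x(u)$. We use the four parts of Lemma~\ref{lem:H}.

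If $u$ has two blocks, then it is even and $\sz u\le2+x$. By (a),
\[F(u)\ge\frac1{21}+x\ge\frac{2+x}{43}.\]

If $u$ has at least three blocks and $|u|\le13$, then $\sz u\le12$. By (b),
\[F(u)\ge\frac{32}{105}>\frac{12}{43}.\]

Let $u$ have at least three blocks and $|u|\ge14$. Since $\frac{193}{430}<\frac9{20}$, part (d) gives
\[F(u)-\frac{\sz u}{43}\ge\frac3{20}H+\frac9{20}\delta+\frac25x+\frac2{15}-\frac35\omega(u).\]
Table~\ref{table:cases} bounds the right side from below, using (c). It is positive in every case.
\end{proof}

\begin{table}[ht]
\caption{Segments with at least three blocks and at least $14$ letters.}
\label{table:cases}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
segment & $\omega$ & $H\ge$ & $\delta$ & $F-\sz u/43\ge$\\ \hline
odd, $x=0$ & $12/7$ & $3$ & $1$ & $1/210$\\
odd, $x=1/2$ & $12/7$ & $7/2$ & $1/2$ & $23/420$\\
odd, $x\ge1$ & $12/7$ & $3$ & $1/2$ & $151/840$\\
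even & $8/7$ & $3$ & $1/2$ & $103/840$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}
By Theorem~\ref{thm:finite}, the best constant for binary words of all lengths is the asymptotic density $c_2$. Any future bound on $c_2$ will therefore hold for finite words with no further work. We have not determined $c_2$. It lies between the lower bound $0.9445757$ of \cite{simpson} and $183/193<0.9482$.

One would also like to know that larger alphabets give no higher density than $c_2$, and Theorem~\ref{thm:general} falls short of this. Formula \eqref{eq:split} with Lemmas~\ref{lem:delta} and~\ref{lem:mixed} does show that a word with $m$ segments has at most $c_2n+\frac{17}{14}m$ runs. So words whose density exceeds $c_2$ by a fixed amount, if there are any, must contain a linear number of switches.

\end{document}
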